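# Rigidity of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ and of the Calkin algebra at uncountable regular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is consistent that $\lambda$ is inaccessible, or even supercompact, and every automorphism of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ is induced by a permutation of $\lambda$. In the same model, every automorphism of $\mathcal B(\ell_2(\lambda))$ modulo its largest proper ideal is inner. The construction works at every uncountable $\lambda$ with $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$.

## 1. Introduction

Throughout, $\lambda$ is regular and uncountable. Put
$$\mathfrak B_\lambda=\mathcal P(\lambda)/[\lambda]^{<\lambda},\qquad \mathcal C_\lambda=\mathcal B(\ell_2(\lambda))/\mathcal K,$$
where $\mathcal K$ is the ideal of operators whose range has closure of Hilbert dimension less than $\lambda$. An automorphism of $\mathfrak B_\lambda$ is *trivial* if it is induced by a permutation of $\lambda$. Automorphisms of $\mathcal C_\lambda$ are understood to be $*$-automorphisms.

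At $\omega$, Shelah [Sh] proved that consistently all automorphisms of $\mathcal P(\omega)/\mathrm{fin}$ are induced by almost permutations. Farah [F] proved that consistently all automorphisms of the Calkin algebra are inner. For uncountable $\lambda$ the best previous results are the following.

* Kellner and Shelah [KS] proved that if $\lambda$ is inaccessible and $2^\lambda=\lambda^+$, then $\mathfrak B_\lambda$ has a nowhere trivial automorphism. Poór and Zhang [PZ] force one that comes from an automorphism of $\mathcal P(\lambda)/\mathrm{fin}$.
* Kellner, Shelah and Tănasie [KST] proved it consistent that $\lambda$ is inaccessible and every automorphism of $\mathfrak B_\lambda$ is *densely* trivial. This means that every unbounded set has an unbounded subset on which the automorphism is trivial.
* Martin's Axiom gives full triviality when $\lambda<2^{\aleph_0}$ (Larson and McKenney [LM] for $\aleph_1$, and [KST]). These proofs code ordinals by reals and do not apply when $\lambda^{<\lambda}=\lambda$.
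* Farah, McKenney and Schimmerling [FMS] proved that $2^\lambda=\lambda^+$ gives outer automorphisms of $\mathcal C_\lambda$.

To my knowledge, full triviality was not known to be consistent for any inaccessible $\lambda$, and innerness was not known to be consistent for any uncountable regular $\lambda$. We prove both.

**Theorem.** *Suppose $\lambda>\omega$, $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$. There is a ${<}\lambda$-directed closed, cofinality-preserving poset that forces $2^\lambda=\lambda^{++}$ and:*

*(a) every automorphism of $\mathfrak B_\lambda$ is trivial;*

*(b) every automorphism of $\mathcal C_\lambda$ is inner.*

**Corollary.**

1. *Each of (a), (b) is independent of ZFC + "$\lambda$ is inaccessible" and of ZFC + "$\lambda$ is supercompact", provided the respective theory is consistent.*
2. *For $\lambda=\aleph_1$, (a) and (b) together are consistent with CH, and (b) is independent of ZFC + CH.*

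*Proof.* For (1), in the supercompact case first make supercompactness indestructible by ${<}\lambda$-directed closed forcing [L]. Adding a Cohen subset of $\lambda^+$ forces $2^\lambda=\lambda^+$. Then (a) and (b) fail by [KS] and [FMS], and the Theorem gives a further extension in which both hold. For (2), start from GCH and use [FMS] and the Theorem. ∎

**Method and credits.** We iterate a Silver forcing with $\lambda$ possible values at each coordinate. The iteration satisfies the analogue at $\lambda$ of Shelah's strong properness [Sh, Ch. IX]. The proof uses $\diamondsuit$-guided fusion, as in Kanamori [K]; see also [RS, E]. Strong properness is then used in two ways. It reduces the analysis of an automorphism to a single iterand, where we find local liftings. It also glues the local liftings together.

Obtaining local triviality from Silver generics and then gluing is the plan of Farah and Shelah [FS] at $\omega$. Section 3 is an analogue of Veličković's theorem on definable automorphisms [V]. The gluing is related to Kamo's use of Cohen reals to trivialize coherent families [Ka]. The first step of Section 6 is the isometry trick of [F].

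## 2. The forcing

Adding a Cohen subset of $\lambda$ preserves cofinalities and the hypotheses of the Theorem, and forces $\diamondsuit_\lambda$. So we assume $\diamondsuit_\lambda$ from now on. Recall that ${<}\lambda$-closed forcing preserves $\diamondsuit_\lambda$.

Let $\mathbb Q$ consist of all functions
$$p:\lambda\setminus C_p\to\lambda,\qquad C_p\subseteq\lambda\text{ a club},$$
with $q\le p$ iff $q\supseteq p$. Every $t\in\lambda^{<\lambda}$ is a condition. The union of fewer than $\lambda$ pairwise compatible conditions is a condition.

A generic filter has the form $\{p:p\subseteq x\}$ for a function $x:\lambda\to\lambda$. If $B$ is a nonstationary set of the ground model, then by density $x\restriction B$ is in the ground model. For $t\in\lambda^\beta$ and a partial function $p$ on $\lambda$, write $t*p=t\cup p\restriction[\beta,\lambda)$.

Let $\mathbb P_\delta$ be the iteration of $\mathbb Q$ of length $\delta$ with supports of size at most $\lambda$. It is ${<}\lambda$-directed closed, with coordinatewise unions as lower bounds. The poset of the Theorem is $\mathbb P_{\lambda^{++}}$.

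Let $\mathrm{Her}(\chi)$ denote the sets of hereditary size less than $\chi$. For large regular $\chi$, call $N\prec \mathrm{Her}(\chi)$ *suitable* if it has size $\lambda$, is closed under sequences of length less than $\lambda$, and contains $\lambda$ and the forcing (or iteration) under discussion. Then $\lambda\subseteq N$, and every element of $N$ of size at most $\lambda$ is a subset of $N$.

**Definition.** A ${<}\lambda$-closed poset $\mathbb P$ is *strongly $\lambda$-proper* if the following holds. Let $N$ be suitable, let $p\in\mathbb P\cap N$, and let $D_i$ $(i<\lambda)$ be subsets of $\mathbb P\cap N$ that are dense below $p$ in $\mathbb P\cap N$. Then some $q\le p$ forces the generic filter to meet every $D_i$.

The $D_i$ need not come from elements of $N$. Taking them to be the sets $D\cap N$ for dense $D\in N$ gives an *$N$-generic* condition in the usual sense. Hence such a forcing has the *covering property*: every set of at most $\lambda$ ground-model objects in the extension is contained in a ground-model set of size $\lambda$. In particular it preserves $\lambda^+$.

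### Strong properness of the iteration

Let $S\subseteq\delta$ be the union of a continuous increasing sequence $(S_\alpha)_{\alpha<\lambda}$ of sets of size less than $\lambda$. By $\diamondsuit_\lambda$, fix functions $\sigma_\alpha:S_\alpha\times(\alpha+1)\to\lambda$ with $\sigma_\alpha(\xi,\alpha)=0$ such that every $\tau:S\times\lambda\to\lambda$ agrees with $\sigma_\alpha$ on $S_\alpha\times\alpha$ for stationarily many $\alpha$. Say that $s\in\mathbb P_\delta$ *obeys* $\sigma_\alpha$ if
$$s\restriction\xi\Vdash\sigma_\alpha(\xi,\cdot)\subseteq s(\xi)\qquad\text{for all }\xi\in S_\alpha .$$

**Lemma 2.1.** *For every $s\in\mathbb P_\delta$ and $i<\lambda$, some extension of $s$ obeys some $\sigma_\alpha$ with $\alpha>i$.*

*Proof.* Build a descending sequence $(s_\beta)_{\beta<\lambda}$ with $s_0=s$, taking coordinatewise unions at limits. Arrange that for each $\xi\in S_\beta$ the condition $s_{\beta+1}\restriction\xi$

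* forces $\beta\subseteq\operatorname{dom}s_{\beta+1}(\xi)$ and decides $s_{\beta+1}(\xi)\restriction\beta$;
* forces a specific ordinal $\gamma(\beta,\xi)>\beta$ into $C_{s_\beta(\xi)}$.

To do so, fill in zeros below $\beta$ and then use closure to make the fewer than $\lambda$ decisions. The decided values define a function $\tau:S\times\lambda\to\lambda$.

Choose a limit $\alpha>i$ at which $\tau$ is guessed and such that $\gamma(\beta,\xi)<\alpha$ for all $\beta<\alpha$ and $\xi\in S_\beta$. For $\xi\in S_\alpha$, the condition $s_\alpha\restriction\xi$ forces $\alpha$ to be a limit point of every $C_{s_\beta(\xi)}$ with $\beta<\alpha$. So it forces $\alpha=\min C_{s_\alpha(\xi)}$. Adding the pair $(\alpha,0)$ to $s_\alpha(\xi)$ for each $\xi\in S_\alpha$ gives a condition obeying $\sigma_\alpha$. ∎

The case of a single coordinate gives:

$$\text{there are }t_\alpha\in\lambda^{\alpha+1}\ (\alpha<\lambda)\text{ such that }\mathbb Q\text{ forces }t_\alpha\subseteq\dot x\text{ for unboundedly many }\alpha.\tag{2.1}$$

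**Proposition 2.2.** *Every $\mathbb P_\delta$ is strongly $\lambda$-proper.*

*Proof.* Let $N,p,(D_i)$ be given. We may assume that the $D_i$ are open in $\mathbb P_\delta\cap N$. Use the notation above with $S=N\cap\delta$. Each $S_\alpha$ and $\sigma_\alpha$ belongs to $N$.

We build a descending sequence of conditions $p_\alpha\in N$ $(\alpha<\lambda)$, with $p_0=p$ and coordinatewise unions at limits. If no extension of $p_\alpha$ obeys $\sigma_\alpha$, put $p_{\alpha+1}=p_\alpha$. Otherwise there is such an extension in $N$. Since $\mathbb P_\delta\cap N$ is ${<}\lambda$-closed, we can choose one, $r_\alpha\in N$, lying in every $D_i$ with $i<\alpha$. In $N$, define $p_{\alpha+1}$, with the same support as $r_\alpha$, by letting $p_{\alpha+1}(\xi)$ name
$$\begin{cases}
p_\alpha(\xi)&\text{if }r_\alpha\restriction\xi\notin\dot G_\xi,\\
r_\alpha(\xi)&\text{if }r_\alpha\restriction\xi\in\dot G_\xi\text{ and }\xi\notin S_\alpha,\\
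p_\alpha(\xi)\cup r_\alpha(\xi)\restriction(\alpha,\lambda)&\text{if }r_\alpha\restriction\xi\in\dot G_\xi\text{ and }\xi\in S_\alpha.
\end{cases}$$

Fix $\xi\in S$. The functions $p_\alpha(\xi)$ are forced to increase continuously. If $\xi\in S_\alpha$, their restriction to $\alpha+1$ does not change after stage $\alpha$. So the closed set $\bigcap_{\alpha<\lambda} C_{p_\alpha(\xi)}$ contains all sufficiently large limit ordinals in the diagonal intersection of these clubs. Hence the coordinatewise union $q$ of the $p_\alpha$ is a condition, with support contained in $S$.

Let $s\le q$ and $i<\lambda$. Extend $s$ to obey some $\sigma_\alpha$ with $\alpha>i$. As $s\le p_\alpha$, the condition $r_\alpha$ was defined. We show by induction on $\xi$ that $s\restriction\xi\le r_\alpha\restriction\xi$.

Limit steps are immediate. If the inequality holds at $\xi$, then $s\restriction\xi$ forces that $s(\xi)\supseteq p_{\alpha+1}(\xi)$ and that the second or third case above applies. In the third case we also have $r_\alpha(\xi)\restriction(\alpha+1)=\sigma_\alpha(\xi,\cdot)\subseteq s(\xi)$. So $s(\xi)\supseteq r_\alpha(\xi)$ is forced in both cases. Thus $s\le r_\alpha\in D_i$. ∎

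### Chain condition and reflection

The next lemma is Shelah's argument with isomorphic models.

**Lemma 2.3.** *For $\delta<\lambda^{++}$, $\mathbb P_\delta$ is $\lambda^{++}$-cc and forces $2^\lambda=\lambda^+$. Also $\mathbb P_{\lambda^{++}}$ is $\lambda^{++}$-cc.*

*Proof.* Let $G\subseteq\mathbb P_\delta$ be generic, with generic functions $x_\xi$. Then $r\in G$ iff $r(\xi)[G_\xi]\subseteq x_\xi$ for all $\xi$. Indeed, any condition forcing the right side is compatible with $r$, by taking coordinatewise unions.

Suppose $N,N'$ are suitable, $N\cap\delta=N'\cap\delta$, and $h:N\to N'$ is an $\in$-isomorphism fixing $\delta$ and the iteration. Then $h$ fixes $\lambda\cup(N\cap\delta)$ pointwise, and so preserves supports. We claim that if $G$ contains an $N$-generic condition, then $h''(G\cap N)\subseteq G$.

It suffices to show, by induction on $\xi\in N\cap\delta$, that $r(\xi)[G_\xi]=h(r)(\xi)[G_\xi]$ for all conditions $r\in N$. Given $\alpha<\lambda$, choose $s\in G\cap N$ such that $s\restriction\xi$ decides whether $r(\xi)(\alpha)$ is defined, and its value if so. Then $h(s)\restriction\xi$ makes the same decision about $h(r)(\xi)(\alpha)$. It belongs to $G_\xi$ by the induction hypothesis. This proves the claim.

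Now take conditions $p_i$ and names $\dot a_i$ for subsets of $\lambda$, for $i<\lambda^{++}$. Choose suitable $N_i\ni p_i,\dot a_i$. There are only $\lambda^+$ possibilities for $N_i\cap\delta$ and for the isomorphism type of $N_i$ with the relevant constants. So for some $i\ne j$ there is an $h:N_i\to N_j$ as above sending $(p_i,\dot a_i)$ to $(p_j,\dot a_j)$. An $N_i$-generic extension of $p_i$ then forces $p_j\in\dot G$ and $\dot a_i=\dot a_j$. This proves the chain condition. Taking all $p_i$ equal, it also proves that $2^\lambda=\lambda^+$ is forced.

The last assertion follows from the $\Delta$-system lemma applied to supports, since $(\lambda^+)^\lambda=\lambda^+$. ∎

So $\mathbb P_{\lambda^{++}}$ preserves cofinalities. Fix a generic $G$ for it, and write $V_\delta=V[G_\delta]$. By the covering property and the standard factorization of iterations [B, §5], $V[G]$ is an extension of $V_\delta$ by the iteration of $\mathbb Q$ as defined in $V_\delta$. We call this the *tail forcing*. By Proposition 2.2 applied in $V_\delta$, it is strongly $\lambda$-proper.

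Let $\mathcal H_\delta=\mathrm{Her}(\lambda^+)^{V_\delta}$. If $\operatorname{cf}\delta>\lambda$, then $\mathcal H_\delta=\bigcup_{\varepsilon<\delta}\mathcal H_\varepsilon$. Indeed, below an $N$-generic condition a name in $N$ for a subset of $\lambda$ is evaluated by $G_\delta\cap N$, and $N\cap\delta$ is bounded in $\delta$. Since every stage adds a subset of $\lambda$, it follows that $2^\lambda=\lambda^{++}$ in $V[G]$.

**Lemma 2.4 (reflection).** *For every $\mathcal A\subseteq\mathcal H_{\lambda^{++}}$ in $V[G]$ there is $\delta<\lambda^{++}$ such that $\mathcal A\cap\mathcal H_\delta\in V_\delta$ and*
$$(\mathcal H_\delta,\in,\mathcal A\cap\mathcal H_\delta)\prec(\mathcal H_{\lambda^{++}},\in,\mathcal A).$$

*Proof.* In $V$, choose for each $\varepsilon<\lambda^{++}$ a list of $\lambda^+$ many $\mathbb P_\varepsilon$-names enumerating $\mathcal H_\varepsilon$. For each of these names choose a maximal antichain deciding its membership in $\dot{\mathcal A}$. By the chain condition, for club many $\delta$ all the antichains chosen for $\varepsilon<\delta$ lie in $\mathbb P_\delta$. In $V[G]$, for club many $\delta$ the set $\bigcup_{\varepsilon<\delta}\mathcal H_\varepsilon$ is an elementary substructure. Take $\delta$ of cofinality $\lambda^+$ in both clubs. ∎

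We then say that $\mathcal A$ *reflects to* $V_\delta$. The next lemma is the form in which we use strong properness.

**Lemma 2.5.** *Let $\mathbb P$ be strongly $\lambda$-proper, $p\in\mathbb P$, $|Y|\le\lambda$, and $\dot S$ a name for a subset of $Y$. There is a set $\mathcal R$ of at most $\lambda$ extensions of $p$ with the following property. Whenever $(Y_\gamma)_{\gamma<\lambda}$ is a ground-model sequence of subsets of $Y$ and $p\Vdash\exists\gamma\ Y_\gamma\subseteq\dot S$, there are $r\in\mathcal R$ and $\gamma<\lambda$ with $r\Vdash Y_\gamma\subseteq\dot S$.*

*Proof.* Take a suitable $N\ni p,Y,\dot S$, and let $\mathcal R$ be the set of extensions of $p$ in $N$. Suppose the conclusion fails for $(Y_\gamma)$. Since $Y\subseteq N$, elementarity shows that each set
$$D_\gamma=\{r\in\mathcal R:\ r\Vdash v\notin\dot S\text{ for some }v\in Y_\gamma\}$$
is dense in $\mathcal R$. Some $q\le p$ forces that every $D_\gamma$ is met. This contradicts the assumption on $p$. ∎

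## 3. Frames and continuous liftings

This section uses no forcing. Let $H=\ell_2(\lambda)$, with basis $(e_\alpha)$. Let $P_X$ be the projection onto $\ell_2(X)$, and put $H_\gamma=\ell_2([\gamma,\lambda))$. Square brackets denote classes in $\mathfrak B_\lambda$ or $\mathcal C_\lambda$. Write $T=^*T'$ for $T-T'\in\mathcal K$.

Vectors have countable support. By regularity of $\lambda$, every operator $T$ therefore commutes with $P_\gamma$ for club many $\gamma$. Moreover, the following are equivalent:

* $T\in\mathcal K$;
* $T$ vanishes on some $H_\gamma$;
* for some $\gamma$, $\langle Te_\alpha,e_\beta\rangle=0$ for all $\alpha,\beta\ge\gamma$.

Cutting down to a suitable $H_\gamma$ shows that projections of $\mathcal C_\lambda$ lift to projections. We also have:

$$\text{if }[T]\text{ commutes with every }[P_X],\text{ then }T\text{ is diagonal modulo }\mathcal K.\tag{3.1}$$

Otherwise choose $\lambda$ disjoint pairs $\alpha_i\neq\beta_i$ with $\langle Te_{\alpha_i},e_{\beta_i}\rangle\ne0$. Then $TP_X-P_XT\notin\mathcal K$ for $X=\{\alpha_i:i<\lambda\}$.

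The following notion lets us treat (a) and (b) together.

**Definition.** A *frame* is a map $\theta$ from $\mathcal P(\lambda)$ to the projections on $H$ such that:

* **(F1)** $\theta(X\cap X')=^*\theta(X)\theta(X')$ and $\theta(\lambda\setminus X)=^*1-\theta(X)$. Also $\theta(X)\in\mathcal K$ iff $X$ is bounded.
* **(F2)** If $T\notin\mathcal K$, there is an unbounded $A$ with $T\theta(A')\notin\mathcal K$ for all unbounded $A'\subseteq A$.
* **(F3)** Every projection commuting modulo $\mathcal K$ with all $\theta(X)$ is equal modulo $\mathcal K$ to some $\theta(X)$.

The map $X\mapsto P_X$ is a frame. For (F2) take $A=\{\alpha:Te_\alpha\ne0\}$, and for (F3) use (3.1). The axioms are preserved by automorphisms of the two quotients. So an automorphism $\pi$ of $\mathfrak B_\lambda$ gives a frame $\theta(X)=P_{X'}$, where $[X']=\pi[X]$. An automorphism $\Phi$ of $\mathcal C_\lambda$ gives a frame with $[\theta(X)]=\Phi[P_X]$.

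Call $\theta$ *spatial on $A$* if there is an orthonormal family $(u_\xi)_{\xi\in A}$ such that, for every $Z\subseteq A$, $\theta(Z)$ is equal modulo $\mathcal K$ to the projection onto the closed span of $\{u_\xi:\xi\in Z\}$.

Give $\mathcal P(A)$ the topology with basic open sets $\{Z:Z\cap\beta=s\}$, for $\beta<\lambda$. A set is *comeager* if it contains an intersection of $\lambda$ dense open sets. By regularity of $\lambda$, comeager sets are dense, both in $\mathcal P(A)$ and in $\mathcal P(A)^2$. We write $+$ for symmetric difference of sets.

**Proposition 3.1.** *Let $\theta$ be a frame, $A\subseteq\lambda$ unbounded, and $\mathcal G\subseteq\mathcal P(A)$ comeager. Suppose that $F:\mathcal G\to\mathcal B(H)$ satisfies $F(Z)=^*\theta(Z)$, and that $Z\mapsto F(Z)v$ is locally constant for each $v\in H$. Then $\theta$ is spatial on a tail of $A$.*

*Proof.* **Step 1: an exact group homomorphism.** Put $U(Z)=1-2F(Z)$. The set $\mathcal G'$ of pairs $(Z,Z')$ with $Z,Z',Z+Z'\in\mathcal G$ is comeager. Let $\mathcal F_\gamma$ consist of the pairs in $\mathcal G'$ for which $U(Z)$, $U(Z')$ and $U(Z+Z')$ restrict to isometric involutions of $H_\gamma$, and
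$$U(Z+Z')=U(Z)U(Z')\quad\text{on }H_\gamma .$$
These sets are relatively closed by local constancy, and they cover $\mathcal G'$ by (F1). So for some $\gamma,\beta,s_1,s_2$, the set $\mathcal F_\gamma$ contains every pair in $\mathcal G'$ with $Z\cap\beta=s_1$ and $Z'\cap\beta=s_2$.

Put $s_3=s_1+s_2$ and $A_1=A\setminus\beta$. For $Z\subseteq A_1$ with $s_i\cup Z\in\mathcal G$, let $U_i(Z)=U(s_i\cup Z)\restriction H_\gamma$. Each $U_i$ has comeager domain, and
$$U_3(Z+Z')=U_1(Z)U_2(Z')$$
whenever all three terms are defined. Every value of each $U_i$ occurs in such an equation, so it is a unitary involution of $H_\gamma$.

For arbitrary $Z\subseteq A_1$ define
$$\rho(Z)=U_3(Z+X)U_3(X)^{-1},$$
using any $X$ for which both terms are defined. For comeager many $X'$, factoring out $U_2(X+X')$ shows that this equals $U_1(Z+X')U_1(X')^{-1}$. So $\rho(Z)$ does not depend on $X$. Choosing $X$ with $X$, $Z'+X$ and $Z+Z'+X$ all in the domain of $U_3$ gives $\rho(Z+Z')=\rho(Z)\rho(Z')$.

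Extend $\rho(Z)$ by the identity on $H_\gamma^\perp$, and put $E(Z)=(1-\rho(Z))/2$. The $E(Z)$ are commuting projections, and $E(Z)=^*\theta(Z)$ by (F1). Also
$$E(Z+Z')=E(Z)\mathbin{\triangle}E(Z'),\qquad\text{where }e\mathbin\triangle f=e+f-2ef.$$
Furthermore:
$$\text{for each }v\in H\text{ there is }\eta<\lambda\text{ such that }E(Z)v=0\text{ whenever }Z\cap\eta=\emptyset.\tag{3.2}$$
To see this we may assume $v\in H_\gamma$. Fix $X_0$ in the domain of $U_3$, and let $w=U_3(X_0)^{-1}v$. Choose $\eta$ so that $U_3(X)w=v$ for all $X$ in the domain that agree with $X_0$ below $\eta$. If $Z\cap\eta=\emptyset$, computing $\rho(Z)$ with such an $X$ gives $\rho(Z)v=v$.

**Step 2: an exact Boolean homomorphism.** The projection
$$b(Z,Z')=E(Z\cap Z')\mathbin\triangle E(Z)E(Z')$$
lies in $\mathcal K$ and is additive in each variable. By (3.2), $b(Z,Z')v$ is locally constant for each $v$. By Baire category there are $\gamma'$ and a basic open set of pairs on which $b(Z,Z')\le P_{\gamma'}$. By additivity, $b(Z,Z')\le P_{\gamma'}$ for all $Z,Z'$ contained in some tail $A_2$ of $A_1$.

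The supremum $L$ of these last projections lies in $\mathcal K$ and commutes with every $E(Z)$. Replace $E(Z)$ by $(1-L)E(Z)$ and restrict to $Z\subseteq A_2$. The properties from Step 1 persist, and now $E(Z\cap Z')=E(Z)E(Z')$.

A projection below $E(A_2)$ that commutes with all $E(Z)$ commutes modulo $\mathcal K$ with all $\theta(X)$. So (F3) gives:
$$\text{every such projection is equal modulo }\mathcal K\text{ to }E(X)\text{ for some }X\subseteq A_2.\tag{3.3}$$

**Step 3: atoms.** Put $E_\xi=E(\{\xi\})$ and $R=E(A_2)-\sum_{\xi\in A_2}E_\xi$, with sums taken in the strong topology. We claim that $R\in\mathcal K$.

Suppose not. Then $RE(A_2\setminus\eta)\ne0$ for every $\eta$. By (3.2) we can choose pairwise disjoint bounded sets $Z_i\subseteq A_2$ $(i<\lambda)$ with $RE(Z_i)\ne0$. The projection $R'=\sum_iRE(Z_i)$ is not in $\mathcal K$, and lies below $E(\bigcup_iZ_i)$. By (3.3), $R'=^*E(X)$ for some unbounded $X\subseteq\bigcup_iZ_i$.

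Choose an unbounded $X'\subseteq X$ meeting each $Z_i$ in at most one point. Since $RE_\xi=0$ for all $\xi$, we have $R'E(X')=0$. But $R'E(X')=^*E(X')\notin\mathcal K$. This contradiction proves the claim. Therefore
$$\theta(Z)=^*\sum_{\xi\in Z}E_\xi\qquad\text{for all }Z\subseteq A_2 .$$

By (F1), only boundedly many $E_\xi$ are zero. Suppose unboundedly many have rank at least two, and choose a nonzero proper subprojection of each of them. The sum of these subprojections commutes with all $E(Z)$. It differs from every $\sum_{\xi\in X}E_\xi$ on $\lambda$ mutually orthogonal invariant subspaces, contradicting (3.3). So $E_\xi$ has rank one for all large $\xi\in A$, as required. ∎

## 4. The local lifting theorem

Let $(I_\alpha)_{\alpha<\lambda}$ be a partition of $\lambda$ into nonempty bounded sets. Write $I(B)=\bigcup_{\alpha\in B}I_\alpha$.

**Theorem 4.1.** *In $V[G]$, for every frame $\theta$ and every such partition, there is a club $C$ such that $\theta$ is spatial on $I(C)$.*

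*Proof.* No countable sequences are added, so $H$ is the same in all our models. It has cardinality $\lambda$, so operators belong to $\mathrm{Her}(\lambda^+)$.

Reflect $\theta$ and the partition to $W=V_\delta$. The restriction of $\theta$ to $W$ is a frame in $W$. By elementarity it suffices to prove the conclusion in $W$.

Let $\mathcal N$ be the nonstationary ideal of $W$, and put $\theta_B=\theta(I(B))$ for $B\in\mathcal N$. In $W$:
$$\text{if }T_i\notin\mathcal K\text{ for all }i<\lambda,\text{ there is }B\in\mathcal N\text{ with }T_i\theta_B\notin\mathcal K\text{ for all }i.\tag{4.1}$$
Indeed, let $A_i$ witness (F2) for $T_i$. Recursively choose ordinals $\beta_\nu>\sup_{\mu<\nu}\beta_\mu$ $(\nu<\lambda)$ so that each $A_i$ meets $\lambda$ of the sets $I_{\beta_\nu}$. The set $B=\{\beta_\nu:\nu<\lambda\}$ contains none of its limit points, so it is nonstationary. Each $A_i\cap I(B)$ is unbounded, which gives (4.1).

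**Step 1: uniqueness.** *Over $W$, $\mathbb Q$ forces that every operator $T$ with $T\theta_B\in\mathcal K$ for all $B\in\mathcal N$ belongs to $\mathcal K$.*

Let $p$ force the hypothesis for $\dot T$. Apply Lemma 2.5 to $\ker\dot T\subseteq H$. For $r\in\mathcal R$, let $T_r\in W$ be the projection whose kernel is the closed subspace $\{v:r\Vdash\dot Tv=0\}$.

For each $B\in\mathcal N$, the lemma applied to $Y_\gamma=\{\theta_Bv:v\in H_\gamma\}$ gives an $r$ with $T_r\theta_B\in\mathcal K$. By (4.1), some $T_r$ lies in $\mathcal K$. This $r\le p$ forces $\dot T\in\mathcal K$.

**Step 2: removing the tail of the iteration.** In $W$, fix surjections $k_\alpha:\lambda\to\mathcal P(I_\alpha)$. For $z\in\lambda^\lambda$ put
$$X(z)=\bigcup_{\alpha<\lambda}k_\alpha(z(\alpha)),\qquad T_B(z)=\theta\big(X(z)\cap I(B)\big).$$
If $z\restriction B\in W$, then $T_B(z)$ is computed in $W$. In particular this holds when $B\in\mathcal N$ and $z$ is $\mathbb Q$-generic over $W$.

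Let $x$ be the generic function added at stage $\delta$. *We claim that $W[x]$ contains a contraction $T$ such that*
$$T\theta_B=^*T_B(x)\qquad\text{for all }B\in\mathcal N.\tag{4.2}$$

In $V[G]$, the projection $\theta(X(x))$ satisfies (4.2). So in $W[x]$ there are a name $\dot T$ for a contraction and a condition $p$ of the tail forcing that forces (4.2) for $\dot T$. Apply Lemma 2.5 in $W[x]$ to the graph of $\dot T$.

For $r\in\mathcal R$, the set $\{(v,w):r\Vdash\dot Tv=w\}$ is the graph of a contraction defined on a closed subspace. Extend it by zero on the orthogonal complement to get $T_r\in W[x]$. The lemma applied to $Y_\gamma=\{(\theta_Bv,T_B(x)v):v\in H_\gamma\}$ shows that for each $B\in\mathcal N$ some $r$ satisfies $T_r\theta_B=^*T_B(x)$.

Suppose that for each $r\in\mathcal R$ this equation fails for some $B_r\in\mathcal N$. By the covering property and a diagonal union in $W$, there is $B\in\mathcal N$ containing every $B_r$ modulo a bounded set. Choose $r$ that works for $B$. Multiplying on the right by $\theta_{B_r}$ shows that $r$ works for $B_r$, a contradiction. This proves the claim.

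**From now on we work in $W$.** Fix a $\mathbb Q$-name $\dot T$ for a contraction, and $p_0\in\mathbb Q$ forcing (4.2) for $\dot T$. Let $N$ be suitable for $\mathbb Q$ and contain these objects.

Call $z\in\lambda^\lambda$ *good* if $p_0\subseteq z$ and every dense subset of $\mathbb Q$ in $N$ has an element $r\in N$ with $r\subseteq z$. Good functions exist, because $|N|=\lambda$ and $\mathbb Q\cap N$ is ${<}\lambda$-closed. For good $z$, define a contraction $T(z)$ by
$$T(z)v=w\iff\text{some }r\in\mathbb Q\cap N\text{ with }r\subseteq z\text{ forces }\dot Tv=w .$$

**Step 3: invariance.** *If $z$ is good and $t\in\lambda^{<\lambda}$ is compatible with $p_0$, then $t*z$ is good and $T(t*z)=^*T(z)$.*

Let $s=z\restriction\operatorname{dom}t$. The map $r\mapsto t*r$ belongs to $N$, and is an isomorphism from the conditions extending $s$ onto those extending $t$. Hence $t*z$ is good.

If $y\supseteq p_0\cup s$ is generic over $W$, then $t*y\supseteq p_0$ is generic and gives the same extension. Moreover $T_B(y)=^*T_B(t*y)$ for all $B\in\mathcal N$. By (4.2) and Step 1, $\dot T[y]=^*\dot T[t*y]$.

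Since $z$ is good, some $r_0\in N$ with $p_0\cup s\subseteq r_0\subseteq z$ forces these two operators to agree on a specific $H_\gamma$. Let $v\in H_\gamma$, and let $r\in N$ with $r_0\subseteq r\subseteq z$ decide $\dot Tv$. Then $t*r$ forces the same value for $\dot Tv$. So $T(z)$ and $T(t*z)$ agree on $H_\gamma$.

**Step 4: correctness.** *For every good $z$, $T(z)=^*\theta(X(z))$.*

Suppose not. By (4.1), there is $B\in\mathcal N$ with $T(z)\theta_B\ne^*T_B(z)$. Take $(t_\alpha)$ as in (2.1).

If $t_\alpha$ is compatible with $p_0$, Step 3 gives $T(t_\alpha*z)\theta_B\ne^*T_B(z)$. So we can choose $v_\alpha\in H_\alpha$ and a condition $r_\alpha\subseteq t_\alpha*z$ with
$$r_\alpha\Vdash\dot T\theta_Bv_\alpha\ne T_B(z)v_\alpha.\tag{4.3}$$
For the other $\alpha$ put $r_\alpha=\emptyset$.

Let $C\subseteq C_{p_0}$ be a club disjoint from $B$ and contained in the diagonal intersection of the $C_{r_\alpha}$. Put $q=z\restriction(\lambda\setminus C)$. Then $q\le p_0$, and $r_\alpha\subseteq t_\alpha*q$ for every $\alpha$.

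Let $y\supseteq q$ be generic. Since $y\restriction B=z\restriction B$, (4.2) gives $\dot T[y]\theta_B=^*T_B(z)$. But $t_\alpha\subseteq y$ for unboundedly many $\alpha$. For each such $\alpha$, the function $t_\alpha$ is compatible with $p_0$ and $r_\alpha\subseteq y$. By (4.3), the two operators differ on $H_\alpha$. This is a contradiction.

**Step 5: a continuous lifting.** Fix a good $z_0$. By diagonal intersection, choose a club $C\subseteq C_{p_0}$ such that $C\cap\operatorname{dom}r$ is bounded for every $r\in\mathbb Q\cap N$. Put $A=I(C)$. For $\alpha\in C$, choose a right inverse $j_\alpha$ of $k_\alpha$ with $z_0(\alpha)$ in its range. For $Z\subseteq A$ define
$$z_Z(\alpha)=\begin{cases}j_\alpha(Z\cap I_\alpha)&\text{if }\alpha\in C,\\ z_0(\alpha)&\text{if }\alpha\notin C.\end{cases}$$
Then $p_0\subseteq z_Z$ and $X(z_Z)\cap A=Z$.

For $r\in\mathbb Q\cap N$, whether $r\subseteq z_Z$ depends only on a bounded part of $Z$. So $\mathcal G=\{Z:z_Z\text{ is good}\}$ is an intersection of $\lambda$ open sets. By Step 3 it contains every subset of $A$ that differs boundedly from $X(z_0)\cap A$. It is therefore dense, and so comeager.

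For $Z\in\mathcal G$ put $F(Z)=T(z_Z)\theta(A)$. Each map $Z\mapsto F(Z)v$ is locally constant, since its value is determined by a single $r\in\mathbb Q\cap N$. By Step 4, $F(Z)=^*\theta(Z)$. Proposition 3.1 now shows that $\theta$ is spatial on a tail of $A$. Removing an initial segment of $C$ finishes the proof. ∎

## 5. Proof of (a)

### A generic permutation

Both gluing arguments use the following name. Let $W=V_\delta$, and list the permutations of nonzero ordinals below $\lambda$ as $(w_i)_{i<\lambda}$. Let $x$ be the first generic function of the tail forcing over $W$. Let $\dot g$ name the permutation of $\lambda$ obtained by placing copies of $w_{x(0)},w_{x(1)},\dots$ on consecutive intervals.

For a condition $r$ of the tail forcing, let $\ell_r<\lambda$ be the total length of the intervals with index below $\min C_{r(0)}$. The next block can be chosen freely. Hence:

$$\text{for each finite partial injection }s\text{ of }[\ell_r,\lambda)\text{ into itself, some }r'\le r\text{ forces }s\subseteq\dot g.\tag{5.1}$$

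### Local trivializations

Let $\pi\in V[G]$ be an automorphism of $\mathfrak B_\lambda$. Say that a function $f$ *induces $\pi$ on $A$* if $\pi[Z]=[f''Z]$ for all $Z\subseteq A$. A *local trivialization* is an injection $f:A\to\lambda$ that induces $\pi$ on its domain $A\subseteq\lambda$.

Given a partition $(I_\alpha)$, apply Theorem 4.1 to the frame of $\pi$. This gives a club $C$ and vectors $u_\xi$ for $\xi\in I(C)$. By Bessel's inequality, each coordinate lies in the support of only countably many $u_\xi$.

Suppose that unboundedly many $u_\xi$ are not multiples of basis vectors. Then we can choose $\lambda$ of these with pairwise disjoint supports. The projection onto their closed span is not diagonal modulo $\mathcal K$, whereas the frame consists of diagonal projections. This is impossible. So for large $\xi$, $u_\xi$ is a multiple of some $e_{f(\xi)}$. After trimming $C$, we obtain:

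$$\text{for each partition }(I_\alpha)\text{ there is a local trivialization with domain }I(C)\text{ for some club }C.\tag{5.2}$$

### Gluing

Reflect $\pi$ to $W=V_\delta$. Statement (5.2) holds in $W$. The set $\mathcal L\in W$ of local trivializations in the sense of $W$ consists of local trivializations in $V[G]$.

In $V[G]$, let $c$ be the set of fixed points of $g$, and choose $y$ with $\pi[y]=[c]$. For each $f\in\mathcal L$ we have $[f''(y\cap\operatorname{dom}f)]=[c\cap\operatorname{ran}f]$. That is,
$$\alpha\in y\iff f(\alpha)\in c\qquad\text{for all large }\alpha\in\operatorname{dom}f .$$
Let $p$ be a condition of the tail forcing that forces this for all $f\in\mathcal L$. Apply Lemma 2.5 in $W$ to
$$\dot S=\{(\alpha,\beta):\alpha\in\dot y\leftrightarrow\beta\in\dot c\}.$$

Let $r\in\mathcal R$ and $\alpha<\lambda$. By (5.1), there is at most one $\beta\ge\ell_r$ with $r\Vdash(\alpha,\beta)\in\dot S$. Call it $h_r(\alpha)$, and put $h_r(\alpha)=0$ if there is none. The lemma applied to $Y_\gamma=f\restriction[\gamma,\lambda)$ shows that each $f\in\mathcal L$ agrees with some $h_r$ on a tail of its domain.

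Continue in $W$. *We claim that for some $r\in\mathcal R$, every unbounded set has an unbounded subset on which $h_r$ induces $\pi$.* Otherwise choose a counterexample $A_r$ for each $r$. Since $|\mathcal R|\le\lambda$, there is a partition into bounded intervals $I_\alpha$ such that each $A_r$ meets $I_\alpha$ for all large $\alpha$. By (5.2), some $h_r$ induces $\pi$ on $I(C)$ for some club $C$. But $I(C)\cap A_r$ is unbounded, a contradiction.

Let $h=h_r$ be as in the claim, and suppose $\pi[X]=[Y]$.

* Suppose $h''X\setminus Y$ is unbounded. Choose an unbounded $Z\subseteq\{\alpha\in X:h(\alpha)\notin Y\}$ on which $h$ induces $\pi$. Then $0\ne[h''Z]\le[Y]$, although $h''Z$ is disjoint from $Y$.
* Suppose $Y\setminus h''X$ is unbounded. Choose an unbounded $Z\subseteq X$ with $\pi[Z]\le[Y\setminus h''X]$ on which $h$ induces $\pi$. Then $0\neq[h''Z]\le[Y\setminus h''X]$, although $h''Z\subseteq h''X$.

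Both cases are impossible, so $h$ induces $\pi$ on $\lambda$.

It follows that $h$ maps each tail of $\lambda$ onto a co-bounded set. Also $h$ is injective on some tail, since otherwise two disjoint unbounded sets would have the same image. Choose a large $\eta$ closed under $h$ and under the inverse of this injective restriction. Then $h$ permutes $[\eta,\lambda)$. Extending it by the identity on $\eta$ gives a permutation inducing $\pi$ in $W$. By elementarity it induces $\pi$ in $V[G]$. This proves (a). ∎

## 6. Proof of (b)

Let $\Phi\in V[G]$ be an automorphism of $\mathcal C_\lambda$. We compose $\Phi$ with inner automorphisms until it becomes the identity. Write $M_d$ for the diagonal operator with entries $d(\alpha)$, and $\mathbb T$ for the unit circle. For a permutation $f$ of $\lambda$, define $U_fe_\alpha=e_{f(\alpha)}$.

**Step 1: the diagonal.** Apply Theorem 4.1 to the frame of $\Phi$ and the partition into singletons, obtaining $(u_\xi)_{\xi\in C}$. Fix a bijection $j:\lambda\to C$. Define isometries by $Je_\alpha=e_{j(\alpha)}$ and $J'e_\alpha=u_{j(\alpha)}$. Then
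$$\Phi[JP_XJ^*]=[J'P_XJ'^*]\qquad\text{for all }X\subseteq\lambda .$$
Put $u=\Phi([J])^*[J']$. Then $u[P_X]u^*=\Phi[P_X]$, and in particular $uu^*=1$. Also $u^*u=[J']^*\Phi[JJ^*][J']=1$.

After composing with an inner automorphism, we may therefore assume that $\Phi$ fixes every $[P_X]$. By linearity and norm continuity, it fixes every $[M_d]$.

**Step 2: permutations.** For each permutation $f$, the unitary $[U_f]^*\Phi[U_f]$ commutes with all $[P_X]$. By (3.1),
$$\Phi[U_f]=[U_fM_{d_f}]\qquad\text{for some }d_f:\lambda\to\mathbb T .$$
If $f$ and $f'$ agree on $X$, then $U_fP_X=U_{f'}P_X$. Applying $\Phi$ gives
$$d_f(\alpha)=d_{f'}(\alpha)\qquad\text{for all large }\alpha\text{ with }f(\alpha)=f'(\alpha).\tag{6.1}$$

*We claim that there is $m:\lambda\times\lambda\to\mathbb T$ such that every permutation $f$ satisfies*
$$d_f(\alpha)=m(\alpha,f(\alpha))\qquad\text{for all large }\alpha.\tag{6.2}$$

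Reflect the map $f\mapsto d_f$ to $W=V_\delta$. By elementarity it suffices to prove the claim in $W$. Let $\dot g$ be as in (5.1), and let $\dot d$ be a name for $d_g$. Some condition $p$ of the tail forcing forces (6.1) with $\dot g,\dot d$ in place of $f',d_{f'}$, for all $f\in W$. Apply Lemma 2.5 to
$$\dot S=\{(\alpha,\beta,w)\in\lambda\times\lambda\times\mathbb T:\ \dot g(\alpha)\ne\beta\ \text{ or }\ \dot d(\alpha)=w\}.$$

For $r\in\mathcal R$ and $\alpha,\beta\ge\ell_r$, (5.1) shows that at most one $w$ satisfies $r\Vdash(\alpha,\beta,w)\in\dot S$. Call it $m_r(\alpha,\beta)$, and let $m_r$ be $1$ wherever this does not define it. The lemma applied to $Y_\gamma=\{(\alpha,f(\alpha),d_f(\alpha)):\alpha\ge\gamma\}$ shows that each $f\in W$ satisfies (6.2) with some $m_r$.

Work in $W$, and suppose that each $m_r$ fails (6.2) for some permutation $f_r$. List $\mathcal R$ as $(r_\nu)_{\nu<\lambda}$, with each element repeated $\lambda$ times. Recursively choose $\alpha_\nu$ and $\beta_\nu=f_{r_\nu}(\alpha_\nu)$ so that the sets $\{\alpha_\nu,\beta_\nu\}$ are pairwise disjoint and
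$$d_{f_{r_\nu}}(\alpha_\nu)\ne m_{r_\nu}(\alpha_\nu,\beta_\nu).$$
Let $f$ exchange each $\alpha_\nu$ with $\beta_\nu$ and fix all other points. By (6.1), $f$ fails (6.2) with every $m_r$. This contradiction proves the claim.

**Step 3: removing $m$.** Return to $V[G]$. Since $U_{f'\circ f}=U_{f'}U_f$, we have
$$d_{f'\circ f}(\alpha)=d_{f'}(f(\alpha))\,d_f(\alpha)\qquad\text{for all large }\alpha .$$
It follows that for some $\gamma$,
$$m(\alpha,\eta)=m(\alpha,\beta)\,m(\beta,\eta)\qquad\text{for all }\alpha,\beta,\eta\ge\gamma .$$
Otherwise choose $\lambda$ pairwise disjoint triples $(\alpha_i,\beta_i,\eta_i)$ violating this identity. Permutations with $f(\alpha_i)=\beta_i$ and $f'(\beta_i)=\eta_i$ then contradict (6.2).

Put $a(\alpha)=m(\gamma,\alpha)$. Then $m(\alpha,\beta)=a(\beta)\overline{a(\alpha)}$ for $\alpha,\beta\ge\gamma$. Hence $\Phi[U_f]=[M_aU_fM_a^*]$ for all $f$. After composing with conjugation by $[M_a]^*$, we may assume that $\Phi$ fixes every $[U_f]$ as well as every $[M_d]$.

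**Step 4: $\Phi$ is now the identity.** Suppose $\Phi[T]=[T']\ne[T]$. Choose pairs $(\alpha_i,\beta_i)$, for $i<\lambda$, with
$$\langle Te_{\alpha_i},e_{\beta_i}\rangle\ne\langle T'e_{\alpha_i},e_{\beta_i}\rangle .$$
We can arrange that the pairs lie in pairwise disjoint intervals whose coordinate projections commute with $T$. Let $A=\{\alpha_i:i<\lambda\}$ and $B=\{\beta_i:i<\lambda\}$, and let $f$ exchange each $\alpha_i$ with $\beta_i$.

Then $P_BTP_A=U_fM_d$ for some bounded $d$, so $\Phi$ fixes its class. Hence $P_BT'P_A=^*P_BTP_A$. This contradicts the choice of the pairs.

So the original $\Phi$ was inner. This proves (b) and completes the proof of the Theorem. ∎
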